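# Approximation properties and conditional expectations in the space of von Neumann subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fima, Le Maître, Mukherjee and Patri proved that amenability, the Haagerup property and bounds on the Cowling–Haagerup constant pass to Effros–Maréchal limits when all the subalgebras have conditional expectations preserving one faithful normal state. We remove the expectation hypothesis on the approximating algebras, and ask only that the limit be the range of a possibly non-normal conditional expectation. We also answer their two questions on the set of subalgebras with a normal expectation, and determine exactly when their genericity theorem holds.

## 1. Introduction

Throughout, $M$ is a von Neumann algebra with separable predual and $\varphi$ is a faithful normal state on $M$. We write $\|x\|_\psi=\psi(x^*x)^{1/2}$ for a state $\psi$, and $(A)_1$ for the unit ball of $A$. Let $z$ be the central projection such that $Mz$ is properly infinite and $M(1-z)$ is finite.

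The set $\mathcal S(M)$ of unital von Neumann subalgebras is a Polish space for the Effros–Maréchal topology, which is generated by the maps $N\mapsto\|\omega|_N\|$, $\omega\in M_*$. Let
$$\mathcal E_\varphi\subset \mathrm{Exp}_f(M)\subset \mathrm{Exp}(M)\subset \mathrm{CE}(M)$$
be the sets of ranges of, respectively, $\varphi$-preserving, faithful normal, normal, and arbitrary conditional expectations.

We write $N\subset\liminf N_n$ if every $x\in N$ is the strong\* limit of a bounded sequence $x_n\in N_n$. This holds whenever $N_n\to N$.

### Previously known results

- Inside a II$_1$ factor, Brown [Br, Proposition 3.4] proved that amenability, the Haagerup property and bounds on $\Lambda_{cb}$ pass to $\liminf N_n$. See also [AHO, JV] for finite $M$.
- For general $M$, Fima, Le Maître, Mukherjee and Patri [FLMP2, Theorem 1.3] proved that these properties pass to limits **within $\mathcal E_\varphi$**. Some hypothesis is needed, since all three statements fail in $\mathcal S(B(H))$ by [HW2].
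- The set $\mathcal E_\varphi$ is closed. It is nowhere dense if $M$ is purely infinite and the centralizer $M_\varphi$ is infinite-dimensional [FLMP2, Theorem 6.2].
- If $M$ is not finite, the complement of $\mathrm{Exp}(M)$ is dense [FLMP2, Theorem 6.4], so $\mathcal E_\varphi$ is again nowhere dense. Remark 6.5 of that paper asks whether $\mathrm{Exp}(M)$ is Borel, and whether it is generic.

### New results

**Theorem A.** *Let $N\in\mathrm{CE}(M)$, and let $N_n\in\mathcal S(M)$ be arbitrary subalgebras with $N\subset\liminf N_n$. There are faithful normal states $\rho_n$ on $N_n$ and state-preserving normal ucp maps*
$$(N,\varphi)\xrightarrow{\ \alpha_n\ }(N_n,\rho_n)\xrightarrow{\ \beta_n\ }(N,\varphi)$$
*such that $\|\beta_n\alpha_n(x)-x\|_\varphi\to0$ for all $x\in N$. Consequently:*

1. *if all $N_n$ are amenable, so is $N$;*
2. *if all $N_n$ have the Haagerup property, so does $N$;*
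3. *$\Lambda_{cb}(N)\le\liminf\Lambda_{cb}(N_n)$.*

Amenable algebras are injective, so the hypothesis in (1) is optimal: *a limit of amenable subalgebras is amenable if and only if it belongs to $\mathrm{CE}(M)$.*

The next theorem answers both questions of [FLMP2].

**Theorem B.** *Suppose that $M$ is not finite.*

1. *$\mathrm{Exp}(M)$ and $\mathrm{Exp}_f(M)$ are Borel. More precisely, they are $\mathbf\Pi^0_3$-complete, hence $F_{\sigma\delta}$ and not $G_{\delta\sigma}$.*
2. *The set $G=\{N:N\cap Mz=\{0\}\}$ is a $G_\delta$ contained in $\mathrm{Exp}(M)$, and $\mathrm{Exp}(M)\setminus G$ is meager.*
3. *$\mathrm{Exp}(M)$ is meager if $M$ is properly infinite, for instance an infinite factor. More generally, it is meager if $M(1-z)$ has Kirchberg's QWEP.*
4. *For some non-finite $M$, the set $\mathrm{Exp}(M)$ is comeager.*

**Theorem C.**

1. *$\mathrm{CE}(M)$ is always a $G_\delta$ set.*
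2. *If $M$ is non-finite and has QWEP, then $\mathrm{CE}(M)$ is nowhere dense.*
3. *There is an infinite factor $M$ for which $\mathrm{CE}(M)$ is comeager.*

For $M=B(H)$, part (1) is [HW1, Theorem 5.2]. In the factor of part (3), Theorem A applies to a generic limit $N$, although the union of all the sets $\mathcal E_\varphi$ is meager.

**Theorem D.** *The set $\mathcal E_\varphi$ has nonempty interior if and only if there is a central projection $c$, possibly zero, such that $Mc$ is finite-dimensional and $\varphi$ is tracial on $M(1-c)$.*

Thus, in any infinite-dimensional factor, the complement of $\mathcal E_\varphi$ is open and dense exactly when $\varphi$ is not a trace. The new content of Theorem D is the case of finite $M$.

We do not treat the relative approximation properties of [FLMP2]. We also do not decide whether Theorem B(4) has an analogue for $\mathrm{Exp}_f(M)$.

## 2. Tools

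We use the following known facts.

**(F1)** If $N_n\to N$, then $N\subset\liminf N_n$, and every weak\* cluster point of a bounded sequence $x_n\in N_n$ lies in $N$ [HW1, Theorem 2.8].

**(F2)** There are strong\* continuous maps $a_i:\mathcal S(M)\to(M)_1$ such that $\{a_i(N):i\in\mathbb N\}$ is a strong\* dense subset of $(N)_1$ for every $N$ [HW1, FLMP1].

**(F3)** The vectors in the natural cone representing normal states satisfy $\|\xi_\psi-\xi_\rho\|^2\le\|\psi-\rho\|$ (Araki–Powers–Størmer).

**(F4)** QWEP passes to direct summands and to ranges of conditional expectations [Ki]. The QWEP algebras form a closed subset of $\mathcal S(B(H))$ [AHW, Theorem 1.1]. Some von Neumann algebra with separable predual fails QWEP [JNVWY, Ki].

Fact (F4) is needed only for the statements that mention QWEP.

Let $K$ be a separable infinite-dimensional Hilbert space, $\Omega\in K$ a unit vector, and $e$ the projection onto $\mathbb C\Omega$. Put
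$$\widetilde M=M(1-z)\oplus(Mz\,\bar\otimes\, B(K)),\qquad \Gamma=\mathrm{id}\oplus(\mathrm{id}\otimes\omega_\Omega):\widetilde M\to M.$$
The following lemma is a version of [HW2, Lemma 2.4].

**Lemma 2.1.** *There are isomorphisms $\theta_n:\widetilde M\to M$ with $\|\omega\circ\theta_n-\omega\circ\Gamma\|\to0$ for all $\omega\in M_*$. In particular, if $L\in\mathcal S(\widetilde M)$ and $N\in\mathcal S(M)$ satisfy $\Gamma((L)_1)=(N)_1$, then $\theta_n(L)\to N$.*

*Proof.* Take $\theta_n$ to be the identity on $M(1-z)$. Write $Mz=P\,\bar\otimes\,B(\ell^2)$, with $P$ in standard form. Choose unitaries $W_n:\ell^2\otimes K\to\ell^2$ with $W_n(\delta_j\otimes\Omega)=\delta_j$ for $j\le n$. On the second summand put $\theta_n=\mathrm{Ad}(1\otimes W_n)$. Then $(1\otimes W_n^*)\xi\to\xi\otimes\Omega$ for every vector $\xi$. This proves the claim for vector functionals, whose span is norm dense. ∎

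**Lemma 2.2.** *If $M$ is not finite, the QWEP subalgebras form a nowhere dense subset of $\mathcal S(M)$.*

*Proof.* They form a closed set by (F4). Let $A$ be a non-QWEP von Neumann algebra on $(1-e)K$. Given $N$, put
$$L=\{x(1-z)\oplus(xz\otimes e+z\otimes a):x\in N,\ a\in A\}\cong N\oplus A.$$
The algebras $\theta_n(L)$ fail QWEP and converge to $N$. ∎

## 3. Proof of Theorem A

We replace conditional expectations by the generalized conditional expectations of Accardi and Cecchini [AC]. Their convergence along monotone sequences was studied in [HT]. Here the sequence is arbitrary, and the state must vary with $n$.

### 3.1. Self-polar forms

Let $\psi$ be a faithful normal state on $M$, with GNS vector $\xi$. For $A\in\mathcal S(M)$, let $J_A$ and $\Delta_A$ be the modular data on $\overline{A\xi}$. For $x,y\in A$ set
$$s_A^\psi(x,y)=\langle xJ_AyJ_A\xi,\xi\rangle=\langle\Delta_A^{1/4}x\xi,\Delta_A^{1/4}y\xi\rangle,\qquad q_A^\psi(x)=s_A^\psi(x,x).$$
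These depend only on $\psi|_A$. We omit the superscript when $\psi$ is fixed.

A bounded sequence $x_n\in A$ with $q_A(x_n)\to0$ tends to $0$ weak\*. Indeed, $\langle x_n\xi,J_Ay^*\xi\rangle=s_A(x_n,y)\to0$ for all $y\in A$.

For any state $\psi$ on $M$, $x\in A$ and $t>0$, define
$$k_A^\psi(t,x)=\inf_{y\in A}\big(t\|x-y\|_\psi^2+\|y^*\|_\psi^2\big).$$
This is a nonnegative concave function of $t$. It is nondecreasing and at most $\min(t,1)\|x\|^2$, so it is $\|x\|^2$-Lipschitz.

For faithful normal $\psi$ there is a variational formula of Pusz–Woronowicz type [PW]:
$$q_A(x)=\frac1\pi\int_0^\infty k_A(t,x)\,t^{-3/2}\,dt.\tag{1}$$
To see this, note that $\|y^*\|_\psi=\|\Delta_A^{1/2}y\xi\|$ and that $A\xi$ is a core for $\Delta_A^{1/2}$. Minimizing by spectral calculus gives
$$k_A(t,x)=\langle t\Delta_A(t+\Delta_A)^{-1}x\xi,x\xi\rangle.$$
Now use $\frac1\pi\int_0^\infty \frac{t\lambda}{t+\lambda}t^{-3/2}dt=\lambda^{1/2}$.

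Formula (1) has two consequences. First,
$$d_A^\psi(x):=q_A^\psi(x)-q_M^\psi(x)\ge0\qquad(x\in A).\tag{2}$$
Second, suppose that $N\subset\liminf N_n$ and that a bounded sequence $x_n\in N_n$ converges strong\* to $x\in N$. Then
$$\limsup q_{N_n}(x_n)\le q_N(x).\tag{3}$$
Indeed, approximating each $y\in N$ by elements $y_n\in N_n$ gives $\limsup k_{N_n}(t,x_n)\le k_N(t,x)$. The reverse Fatou lemma then applies in (1).

Let $e_A$ be the projection onto $\overline{A\xi}$. For $x\in M$, the operator $e_AJ_MxJ_Me_A$ commutes with $A$. Hence
$$P_A^\psi(x)=J_Ae_AJ_MxJ_Me_AJ_A$$
defines a normal ucp map $M\to A$, the Accardi–Cecchini map. Directly from the definition,
$$s_A(P_Ax,y)=s_M(x,y)\qquad(x\in M,\ y\in A).\tag{4}$$
Taking $y=1$ gives $\psi\circ P_A=\psi$. Taking $y=P_Ax$ and using Cauchy–Schwarz and (2) gives
$$q_A(P_Ax)\le q_M(x).\tag{5}$$

**Lemma 3.1.** *If $N\subset\liminf N_n$, then for every faithful normal state $\psi$ and every $x\in N$,*
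$$\limsup_n q_N^\psi\big(x-P_N^\psi P_{N_n}^\psi x\big)\le2\,d_N^\psi(x).$$

*Proof.* Put $w_n=P_{N_n}x$ and $c_n=q_{N_n}(w_n)$. Two applications of (4) give
$$s_N(P_Nw_n,x)=s_M(w_n,x)=c_n.$$
By (5) and (2), $q_N(P_Nw_n)\le q_M(w_n)\le c_n$. Therefore
$$q_N(x-P_Nw_n)\le q_N(x)-c_n.$$
Choose a bounded sequence $x_n\in N_n$ converging strong\* to $x$. Expanding $q_{N_n}(w_n-x_n)\ge0$ and using (4) gives
$$c_n\ge2\,\mathrm{Re}\,s_M(x,x_n)-q_{N_n}(x_n).$$
By (3), $\liminf c_n\ge2q_M(x)-q_N(x)$, and the lemma follows. ∎

### 3.2. Choosing the state

We now show that an arbitrary conditional expectation yields normal states with small defect $d_N^\psi$. This is closely related to the characterization of conditional expectations by weak containment in the appendix of [BMO], which builds on work of Haagerup and Pisier. We give a direct proof by truncation and minimax.

**Lemma 3.2.** *Let $\psi$ be a state, $x\in(M)_1$, $y\in M$ and $R>0$. There is $y'\in M$ with $\|y'\|\le R+1$ and*
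$$\|x-y'\|_\psi\le(1+R^{-1})\|x-y\|_\psi,\qquad\|y'^*\|_\psi\le(1+R^{-1})\|y^*\|_\psi.$$

*Proof.* Put $v=x-y$, $a=1_{[0,R^2]}(yy^*)$ and $b=1_{[0,R^2]}(v^*v)$. Define
$$y'=ayb+(1-a)x,\qquad\text{so that}\qquad x-y'=avb+ax(1-b).$$
Since $\|ay\|\le R$, we have $\|y'\|\le R+1$. Since $bv^*vb\le v^*v$ and $1-b\le R^{-2}v^*v$,
$$\|x-y'\|_\psi\le\|vb\|_\psi+\|1-b\|_\psi\le(1+R^{-1})\|v\|_\psi.$$
Likewise $\|y'^*\|_\psi\le\|y^*a\|_\psi+\|1-a\|_\psi\le(1+R^{-1})\|y^*\|_\psi$. ∎

**Proposition 3.3.** *Let $N\in\mathrm{CE}(M)$ and let $X\subset(N)_1$ be countable. There are faithful normal states $\psi_m$ on $M$ with $\psi_m|_N=\varphi|_N$ and $d_N^{\psi_m}(x)\to0$ for all $x\in X$.*

*Proof.* Let $E:M\to N$ be a conditional expectation. Let $C$ be the convex set of faithful normal states on $M$ that agree with $\varphi$ on $N$.

*Step 1: for $h=h^*\in M$, we have $\sup_{\psi\in C}\psi(h)\ge\varphi(E(h))$.*

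Fix $0<\varepsilon<1$. Faithful normal states are weak\* dense in the state space. Hence $\varphi\circ E$ is in the weak\* closure of the convex set $C'$ of faithful normal states $\chi$ with $\chi(h)>\varphi(E(h))-\varepsilon$.

It follows that $\varphi|_N$ is in the weak closure, and so in the norm closure, of $C'|_N\subset N_*$. Choose $\chi\in C'$ with $\|(\chi-\varphi)|_N\|<\varepsilon^2$.

Apply (F3) to the standard representation of $N$ on $\overline{N\xi_\chi}\subset L^2(M,\chi)$. It gives a unit vector $\zeta$ with $\omega_\zeta|_N=\varphi|_N$ and $\|\zeta-\xi_\chi\|<\varepsilon$. The state $(1-\varepsilon)\omega_\zeta+\varepsilon\varphi$ lies in $C$ and is within $4\varepsilon$ of $\chi$. Letting $\varepsilon\to0$ proves Step 1.

*Step 2: minimax.*

Fix a finite set $I\subset(0,\infty)\times X$ and $R>0$. Put $\kappa=\sum_{(t,x)\in I}k_N^\varphi(t,x)$. Let $Y$ be the weak\* compact convex set of families $y=(y_{t,x})_{(t,x)\in I}$ in $M$ with $\|y_{t,x}\|\le R+1$. Define
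$$h(y)=\sum_{(t,x)\in I}\big(t(x-y_{t,x})^*(x-y_{t,x})+y_{t,x}y_{t,x}^*\big).$$
By Step 1 and the Schwarz inequality for $E$, every $y\in Y$ satisfies
$$\sup_{\psi\in C}\psi(h(y))\ge\varphi(E(h(y)))\ge\sum_{(t,x)\in I}\big(t\|x-E(y_{t,x})\|_\varphi^2+\|E(y_{t,x})^*\|_\varphi^2\big)\ge\kappa.$$

The function $\psi(h(y))$ is affine in $\psi$. Because $\psi$ is normal, it is convex and weak\* lower semicontinuous in $y$. Ky Fan's minimax theorem therefore gives $\psi\in C$ with $\min_{y\in Y}\psi(h(y))\ge\kappa-R^{-1}$. By Lemma 3.2,
$$(1+R^{-1})^2\sum_{(t,x)\in I}k_M^\psi(t,x)\ge\kappa-R^{-1}.$$
On the other hand, $k_M^\psi(t,x)\le k_N^\varphi(t,x)$ term by term. For large $R$, all the differences $k_N^\varphi(t,x)-k_M^\psi(t,x)$ with $(t,x)\in I$ are thus as small as we wish.

Exhaust $\mathbb Q_{>0}\times X$ by finite sets $I$. We obtain $\psi_m\in C$ with $k_M^{\psi_m}(t,x)\to k_N^\varphi(t,x)$ for all rational $t>0$ and $x\in X$. The Lipschitz bound extends this to all $t>0$. Dominated convergence in (1) finishes the proof. ∎

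### 3.3. End of the proof

Let $(x_i)$ be $\|\cdot\|_\varphi$-dense in $(N)_1$. By Proposition 3.3, choose faithful normal states $\psi_m$ extending $\varphi|_N$ with $d_N^{\psi_m}(x_i)<1/m$ for $i\le m$. By Lemma 3.1, there are $n_1<n_2<\cdots$ such that
$$q_N^\varphi\big(x_i-P_N^{\psi_m}P_{N_n}^{\psi_m}x_i\big)<2/m\qquad(i\le m,\ n\ge n_m).$$
For $n_m\le n<n_{m+1}$, and with $m=1$ for $n<n_1$, put
$$\rho_n=\psi_m|_{N_n},\qquad\alpha_n=P_{N_n}^{\psi_m}|_N,\qquad\beta_n=P_N^{\psi_m}|_{N_n}.$$
These maps are normal, ucp and state-preserving, and $\beta_n\alpha_n(x_i)\to x_i$ weak\* for each $i$.

By the Schwarz inequality, the maps $\beta_n\alpha_n$ induce contractions on $L^2(N,\varphi)$. These contractions converge weakly to the identity, hence strongly. This proves the factorization.

Each approximation property says that the identity of $(A,\rho)$ is a pointwise $\|\cdot\|_\rho$-limit of normal maps $\Phi$ of a specified kind:

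1. ucp maps that factor through matrix algebras by ucp maps;
2. ucp maps with $\rho\circ\Phi\le\rho$ that are compact on $L^2(A,\rho)$;
3. finite-rank maps with a prescribed bound on $\|\Phi\|_{cb}$.

None of the properties depends on the faithful normal state $\rho$. For the Haagerup property, this is a theorem of Caspers–Skalski and Okayasu–Tomatsu; see [COST].

If $\Phi$ is a map of one of these kinds on $(N_n,\rho_n)$, then $\beta_n\Phi\alpha_n$ is of the same kind on $(N,\varphi)$. Moreover,
$$\|\beta_n\Phi\alpha_n(x)-x\|_\varphi\le\|\Phi(\alpha_n(x))-\alpha_n(x)\|_{\rho_n}+\|\beta_n\alpha_n(x)-x\|_\varphi.$$
Choosing first $n$ and then $\Phi$ proves statements (1)–(3) of Theorem A. ∎

## 4. Proof of Theorem B

Let $\mathcal B(N)$ be the set of normal completely positive $N$-bimodular maps $\Phi:M\to N$ with $\Phi(1)\le1$. For a normal state $\psi$ and $\varepsilon>0$, put
$$F(\psi,\varepsilon)=\{N\in\mathcal S(M):\|\varphi\circ\Phi-\psi\|\le\varepsilon\text{ for some }\Phi\in\mathcal B(N)\}.$$

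**Lemma 4.1.** *$F(\psi,\varepsilon)$ is closed.*

*Proof.* Let $N_n\to N$, where $N_n\in F(\psi,\varepsilon)$ is witnessed by $\Phi_n$. Let $\mathfrak A$ be the C\*-algebra of bounded strong\* convergent sequences in $M$, and let $\pi:\mathfrak A\to M$ be the limit homomorphism. Fix a free ultrafilter $\mathcal U$ and define
$$\Psi((x_n))=\text{weak}^*\text{-}\lim_{\mathcal U}\Phi_n(x_n).$$
This is a completely positive contraction, and it takes values in $N$ by (F1). It satisfies $\|\varphi\circ\Psi-\psi\circ\pi\|\le\varepsilon$.

If $b=(b_n)\in\mathfrak A$ with $b_n\in N_n$, then strong\* convergence gives
$$\Psi(ba)=\pi(b)\Psi(a)\qquad(a\in\mathfrak A).$$
Extend $\Psi$ and $\pi$ normally to $\mathfrak A^{**}$. The norm estimate and the last identity persist.

There is a central projection $w\in\mathfrak A^{**}$ such that $\pi$ restricts to an isomorphism $w\mathfrak A^{**}\to M$. Let $j$ be its inverse, and put $\Phi=\Psi\circ j$. Then $\Phi$ is a normal completely positive contraction with $\|\varphi\circ\Phi-\psi\|\le\varepsilon$.

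For $b$ as above and $x\in M$,
$$\Phi(\pi(b)x)=\Psi(b\,j(x))=\pi(b)\Phi(x).$$
By (F1), every element of $N$ is of the form $\pi(b)$. Taking adjoints gives right modularity, so $\Phi\in\mathcal B(N)$. ∎

The next lemma is the classical argument that $B(K)$ has no normal expectation onto a diffuse abelian subalgebra.

**Lemma 4.2.** *Let $B\cong B(K)$ be a von Neumann subalgebra of $M$ with unit $p$, where possibly $p\ne1$. Suppose that $B\cap Z(N)$ contains a diffuse von Neumann algebra $D$ with unit $p$. Then $\Phi(1)\le1-p$ for all $\Phi\in\mathcal B(N)$.*

*Proof.* Let $x\in B$ be the rank-one projection onto a unit vector $\zeta$. Let $(p_i)$ be a finite partition of $p$ in $D$. Since the $p_i$ are central in $N$, we have $\Phi(x)=\Phi(\sum_ip_ixp_i)$. Also
$$\Big\|\sum_ip_ixp_i\Big\|=\max_i\|p_i\zeta\|^2,$$
which can be made arbitrarily small. So $\Phi(x)=0$, and normality gives $\Phi(p)=0$. Thus $\Phi(1)=(1-p)\Phi(1)(1-p)\le1-p$. ∎

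### Part (1): the upper bound

Let $(\psi_j)$ be norm dense in the normal states. We claim that
$$\mathrm{Exp}(M)=\bigcap_{k\ge1}\bigcup_jF(\psi_j,1/k).\tag{6}$$
The inclusion $\subset$ is clear. If $N$ belongs to the right side, there are $\Phi_k\in\mathcal B(N)$ with $\varphi(\Phi_k(1))\ge1-1/k$. Put $\Phi=\sum_k2^{-k}\Phi_k$. Then $h=\Phi(1)\in Z(N)$ has support $1$. With $p_m=1_{(2^{-m-1},2^{-m}]}(h)$, the formula
$$E(x)=\sum_{m\ge0}(h^{-1}p_m)\Phi(x)$$
defines a normal conditional expectation onto $N$. This proves (6).

For $\mathrm{Exp}_f(M)$, fix $k$. Each faithful normal state $\psi$ admits $\varepsilon>0$ such that $\psi(p)\le\varepsilon$ implies $\varphi(p)\le1/k$ for projections $p$. By separability, countably many of the corresponding open balls, with centers $\psi_{k,j}$ and radii $\varepsilon_{k,j}$, cover the faithful normal states. Then
$$\mathrm{Exp}_f(M)=\bigcap_k\bigcup_jF(\psi_{k,j},\varepsilon_{k,j}).$$
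Again $\subset$ is clear. For the converse, form $\Phi$ from the witnesses $\Phi_k$ as before. A projection $p$ with $\Phi(p)=0$ satisfies $\varphi(p)\le1/k$ for all $k$, so $\Phi$ is faithful. Hence $h$ has support $1$, and $E$ is faithful because $hE=\Phi$.

By Lemma 4.1, both sets are $F_{\sigma\delta}$.

### Part (1): hardness

The set of sequences $S=(S_m)$ of subsets of $\mathbb N$ with every $S_m$ finite is $\mathbf\Pi^0_3$-complete [Ke, §23.A]. We reduce from this set, as [FLMP1] does for the class of finite algebras.

Let $T=\mathbb N\times\{0,1\}^{\mathbb N}$, with the product of counting measure and fair coin measure. Embed $B(L^2(T))$ normally and unitally in $Mz$. Let $A_S\subset L^\infty(T)$ consist of the functions whose restriction to each $\{m\}\times\{0,1\}^{\mathbb N}$ depends only on the coordinates in $S_m$. Put $N_S=A_S\oplus\mathbb C(1-z)$.

If $\omega\in M_*$ restricts to $f\in L^1(T)$, then
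$$\|\omega|_{N_S}\|=|\omega(1-z)|+\|\mathbb E(f\mid A_S)\|_1.$$
The last term is locally constant in $S$ when $f$ is supported on finitely many fibers and depends on finitely many coordinates. Such $f$ are dense in $L^1(T)$, so $S\mapsto N_S$ is continuous.

If every $S_m$ is finite, then $N_S$ is atomic abelian. Writing $(p_i)$ for its atoms,
$$x\mapsto\sum_i\frac{\varphi(p_ixp_i)}{\varphi(p_i)}\,p_i$$
is a faithful normal expectation onto $N_S$. If some $S_m$ is infinite, then $A_S$ has a diffuse summand, and Lemma 4.2 gives $N_S\notin\mathrm{Exp}(M)$. This proves hardness of both sets.

### Parts (2) and (3)

The set $N\cap Mz$ is a weak\* closed ideal of $N$, so it equals $Nr_N$ for a projection $r_N\in Z(N)$. Let
$$C_k=\{N:\varphi(r_N)\ge1/k\}.$$
Suppose $N_n\to N$. By (F1), any weak\* cluster point of $(r_{N_n})$ is a positive contraction in $N\cap Mz$, so it is at most $r_N$. Thus $C_k$ is closed, and $G=\mathcal S(M)\setminus\bigcup_kC_k$ is a $G_\delta$.

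If $N\in G$, then $x\mapsto x(1-z)$ identifies $N$ with a subalgebra of the finite algebra $M(1-z)$. The composition
$$M\to M(1-z)\to N(1-z)\cong N,$$
whose middle map is a trace-preserving expectation, shows that $N\in\mathrm{Exp}(M)$.

By (6), $\mathrm{Exp}(M)\setminus G$ is covered by the countably many closed sets $C_k\cap F(\psi_j,1/(2k))$. We show that each has empty interior.

Let $N\in C_k$ and $r=r_N$. Let $D\subset B(K)$ be a diffuse masa. Define $\iota:N\to\widetilde M$ by $\iota(x)=x(1-z)\oplus(xz\otimes1)$, and put
$$L=\iota(N(1-r))\oplus(Nr\,\bar\otimes\,D).$$
We have $\iota(N)\subset L$, $\Gamma\circ\iota=\mathrm{id}$ and $\Gamma(L)\subset N$. By Lemma 2.1, $\theta_n(L)\to N$, and the projections $p_n=\theta_n(r\otimes1)$ satisfy $\varphi(p_n)\to\varphi(r)\ge1/k$.

Lemma 4.2, applied with $B=\theta_n(r\otimes B(K))$, gives
$$\varphi(\Phi(1))\le1-\varphi(p_n)\qquad\text{for all }\Phi\in\mathcal B(\theta_n(L)).$$
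Hence $\theta_n(L)\notin F(\psi_j,1/(2k))$ for large $n$. This proves part (2).

If $z=1$, then $G$ is empty. If $M(1-z)$ has QWEP, then so does every $N\in G$, and $G$ is nowhere dense by Lemma 2.2. This proves part (3).

### Part (4)

Let $H$ be separable and infinite-dimensional. The II$_1$ factors are dense in $\mathcal S(B(H))$ [HW2]. Choose a sequence $(Q_j)$ of II$_1$ factors on $H$ every tail of which is dense, and put
$$M=B(H)\oplus\bigoplus_jQ_j.$$
Here $Mz=B(H)$. By part (2), it suffices to show that $G$ is dense.

Fix $N\in\mathcal S(M)$, functionals $\omega_1,\dots,\omega_l\in M_*$ and $\varepsilon>0$. By norm approximation, we may assume that the $\omega_i$ are supported under $c=z+1_{Q_1}+\dots+1_{Q_n}$ for some $n$. Let $r$ be the unit of the ideal $Nc\cap Mz$ of $Nc$, so that $Nc=N(c-r)\oplus Nr$.

There are $B\in\mathcal S(B(rH))$, $j>n$ and a normal embedding $\iota:B\to Q_j$ such that
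$$\big|\,\|\omega_i|_B\|-\|\omega_i|_{Nr}\|\,\big|<\varepsilon\qquad(i\le l).$$
If $r$ has infinite rank, this follows from the choice of $(Q_j)$. Otherwise take $B=Nr$, which is finite-dimensional or zero. Set
$$L=N(c-r)\oplus\{b+\iota(b):b\in B\}\oplus\mathbb C(1-c-\iota(r)).$$
Then $\|\omega_i|_L\|=\|\omega_i|_{N(c-r)}\|+\|\omega_i|_B\|$ is within $\varepsilon$ of $\|\omega_i|_N\|$. Finally $L\in G$, because $\iota$ is injective and $N(c-r)\cap Mz=\{0\}$. ∎

## 5. Proof of Theorem C

**Part (1).** Take the maps $a_i$ from (F2). Let $O_m$ be the set of $N$ for which some faithful normal state $\psi$ satisfies
$$\|(\psi-\varphi)|_N\|<1/m,\qquad d_N^\psi(a_i(N))<1/m\quad(i\le m).$$
For fixed $\psi$, the map $N\mapsto d_N^\psi(a_i(N))$ is upper semicontinuous by (3). So $O_m$ is open. Proposition 3.3 gives $\mathrm{CE}(M)\subset\bigcap_mO_m$.

Conversely, let $N\in\bigcap_mO_m$, with witnesses $\psi_m$. Write $P_m=P_N^{\psi_m}$ and $a_i=a_i(N)$. Lemma 3.1 with $N_n=M$ gives $q_N^{\psi_m}(a_i-P_ma_i)\to0$. By (F3) in the standard form of $N$,
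$$|q_N^{\psi_m}(y)-q_N^\varphi(y)|\le2\|y\|^2m^{-1/2}\qquad(y\in N).$$
Hence $P_ma_i\to a_i$ weak\*.

A point-weak\* cluster point $E:M\to N$ of $(P_m)$ is ucp, fixes every $a_i$, and satisfies $\varphi\circ E|_N=\varphi|_N$. So $E|_N$ is $\|\cdot\|_\varphi$-contractive, and by density it is the identity. Thus $N\in\mathrm{CE}(M)$.

**Part (2).** This follows from (F4) and Lemma 2.2.

**Part (3).** Every von Neumann algebra with separable predual is the range of a normal expectation on an infinite-dimensional factor with separable predual. For example, its free product with the hyperfinite II$_1$ factor is a factor [Ue, Theorem 3.4].

Starting from $A_1=B(\ell^2)$, choose such factors $A_m$ inductively, together with countable dense sets $\mathcal D_n\subset\mathcal S(M_n)$, where $M_n=A_1\bar\otimes\cdots\bar\otimes A_n$. By a diagonal enumeration, arrange that each member of $\bigcup_n\mathcal D_n$ embeds unitally, with normal expectation, in some $A_m$.

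Let $M$ be the infinite tensor product of the $A_m$ with respect to faithful normal states. It is an infinite factor. By part (1), it suffices to show that $\mathrm{Exp}(M)$ is dense.

We first show that $\bigcup_n\mathcal S(M_n)$ is dense. Let $E_n:M\to M_n$ be the canonical expectation. The spaces $\{\omega\circ E_n:\omega\in(M_n)_*\}$ increase and have dense union in $M_*$.

Represent $\bigotimes_{m>n}A_m$ on its GNS space $(K,\Omega)$. Then $M\subset M_n\bar\otimes B(K)$, and $E_n$ is the restriction of $\mathrm{id}\otimes\omega_\Omega$. Apply Lemma 2.1 to $M_n$. For $N\in\mathcal S(M)$, the algebras $\theta_l(N)\subset M_n$ satisfy
$$\|(\omega\circ E_n)|_{\theta_l(N)}\|\longrightarrow\|(\omega\circ E_n)|_N\|\qquad(\omega\in(M_n)_*).$$
So $\bigcup_n\mathcal S(M_n)$, and hence $\bigcup_n\mathcal D_n$, is dense in $\mathcal S(M)$.

Now let $N\in\mathcal D_n$. Choose a unital normal embedding $\iota:N\to M$ and a normal expectation $E:M\to\iota(N)$. Define $\pi:N\to M\bar\otimes B(K)$ by
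$$\pi(x)=x\otimes e+\iota(x)\otimes(1-e).$$
For a unit vector $\eta\perp\Omega$, the map $\pi\circ\iota^{-1}\circ E\circ(\mathrm{id}\otimes\omega_\eta)$ is a normal expectation onto $\pi(N)$. By Lemma 2.1, now applied to $M$, the algebras $\theta_l(\pi(N))\in\mathrm{Exp}(M)$ converge to $N$. ∎

## 6. Proof of Theorem D

By Takesaki's theorem, $N\in\mathcal E_\varphi$ if and only if $N$ is invariant under the modular group $\sigma^\varphi$.

**Sufficiency.** Let $c$ be as in the statement, and let $N_n\to\mathbb C1$. Suppose that $N_nc\ne\mathbb Cc$ for infinitely many $n$. For these $n$, choose $x_n\in(N_n)_1$ such that $x_nc$ is a projection different from $0$ and $c$. A weak\* cluster point $x$ is scalar by (F1). But $Mc$ is finite-dimensional, so $xc$ is again a projection different from $0$ and $c$, a contradiction.

Thus eventually $N_n\subset\mathbb Cc\oplus M(1-c)\subset M_\varphi$. So $\mathbb C1$ is an interior point of $\mathcal E_\varphi$.

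**Necessity.** Let $U\subset\mathcal E_\varphi$ be open and let $N\in U$. As in [FLMP2, §6], we alter $N$ on a small corner. For a nonzero projection $p\in N\cup(N'\cap M)$ and $A\in\mathcal S(pMp)$, put
$$N(p,A)=p^\perp Np^\perp\oplus A.$$
For $\omega\in M_*$,
$$\big|\,\|\omega|_{N(p,A)}\|-\|\omega|_N\|\,\big|\le\|\omega-\omega(p^\perp\cdot p^\perp)\|+\|\omega(p\cdot p)\|.$$
The right side tends to $0$ as $\varphi(p)\to0$. So there is $\delta>0$ such that $N(p,A)\in U$ for every $A$ whenever $\varphi(p)<\delta$.

Fix such a $p$ and a nonzero projection $q\in pMp$. Then $q$ is an atom of the center of
$$L=N(p,\mathbb Cq+\mathbb C(p-q)).$$
For unitaries $u\in M$ close to $1$ in norm, $uLu^*$ lies in $U$, so it is $\sigma^\varphi$-invariant. A continuous one-parameter automorphism group fixes every atom of the center. Hence $uqu^*\in M_\varphi$.

Taking $u=1$ and varying $q$ gives $pMp\subset M_\varphi$. Taking $q=p$ and differentiating along $u=e^{ita}$, with $a=a^*$, gives $[a,p]\in M_\varphi$. By linearity this holds for all $a\in M$, and therefore
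$$ap=[a,p]p+pap\in M_\varphi.$$
It follows that $MpM\subset M_\varphi$.

Let $1-c$ be the largest central projection with $M(1-c)\subset M_\varphi$. Then $\varphi$ is tracial on $M(1-c)$. We have shown that $pc=0$ for every projection $p\in N\cup(N'\cap M)$ with $\varphi(p)<\delta$.

Each of $Nc$ and $(N'\cap M)c$ is therefore isomorphic to a direct summand, of $N$ or $N'\cap M$ respectively, whose nonzero projections all have $\varphi$-value at least $\delta$. So both algebras are finite-dimensional.

If $f$ is a minimal projection of $Nc$, a system of matrix units shows that $fMf=(N'\cap M)f$, which is finite-dimensional. Hence $c$ is a finite sum of minimal projections of $M$, and $Mc$ is finite-dimensional. ∎
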